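\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\res}[1]{\langle #1\rangle}

\begin{document}

\title[Short proof of the corrected Beiter conjecture]{A short proof of the corrected Sister Beiter conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p<q<r$ be primes. The Corrected Beiter Conjecture of Gallot and Moree says that no coefficient of the cyclotomic polynomial $\Phi_{pqr}$ exceeds $2p/3$ in absolute value. It was established by a long case analysis, found by Zhao and Zhang and completed by Juran, Moree, Riekert, Schmitz and V\"ollmecke. We give a short proof that starts from the product formula for $\Phi_{pqr}$ and uses no earlier theorem on ternary coefficients. It also sharpens a bound of Bachman.
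\end{abstract}

\maketitle

\section{Introduction}
Write the $n^{\text{th}}$ cyclotomic polynomial as
\[
\Phi_n(x)=\sum_{k=0}^{\varphi(n)}a_n(k)x^k,
\]
and let $A(n)=\max_k|a_n(k)|$ be its \emph{height}. The height is $1$ unless $n$ has at least three distinct odd prime factors. The first case of interest is therefore the \emph{ternary} one, $n=pqr$ with primes $3\le p<q<r$. Bang \cite{Bang} showed in 1895 that $A(pqr)<p$, so one can define
\[
M(p)=\max\{A(pqr):\ q,r\text{ prime},\ p<q<r\}.
\]
Sister Beiter \cite{Beiter} conjectured in 1968 that $M(p)\le(p+1)/2$. Gallot and Moree \cite{GM} refuted this for every $p\ge11$, and showed that $M(p)>(2/3-\varepsilon)p$ for fixed $\varepsilon>0$ and large $p$. Their \emph{Corrected Beiter Conjecture} is now a theorem. The proof goes back to a 2009 preprint of Zhao and Zhang \cite{ZZ}, and was given in full in 2023 by Juran, Moree, Riekert, Schmitz and V\"ollmecke \cite{JMRSV}.

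\begin{theorem}[Zhao and Zhang \cite{ZZ}, Juran et al.\ \cite{JMRSV}]\label{main}
Every prime $p$ satisfies $M(p)\le 2p/3$.
\end{theorem}

Our purpose is to give a simpler proof. The case $p=2$ is trivial, so let $p$ be odd. Let $q_p^*,r_p^*\in[1,p-1]$ be the inverses of $q$ and $r$ modulo $p$. Let $\alpha$ be the smaller and $\beta$ the larger of the numbers $\min\{q_p^*,p-q_p^*\}$ and $\min\{r_p^*,p-r_p^*\}$, so that
\[
1\le\alpha\le\beta<p/2.
\]
In 2003, Bachman \cite{B1} proved that $A(pqr)\le\min\{p-\beta,\,(p-1)/2+\alpha\}$. Bzd\k{e}ga \cite{Bz} improved this to $A(pqr)\le\min\{p-\beta,\,2\alpha+\beta\}$. Both bounds can be as large as about $3p/4$. We halve the coefficient of $\alpha$ in the first one.

\begin{theorem}\label{sharp}
For primes $3\le p<q<r$ we have
\[
A(pqr)\le\min\Big\{p-\beta,\ \frac{p+\alpha+1}{2}\Big\}.
\]
\end{theorem}

Adding the first bound to twice the second gives $3A(pqr)\le 2p+1$. Equality forces $\alpha=\beta=(p-1)/3$, and a brief extra argument excludes it.

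\subsection{On the relation to the earlier proof}
The proof in \cite{ZZ,JMRSV} is the only earlier one that we know to be available. (Lawrence announced a proof for $p>10^6$, but according to \cite{JMRSV} the details never appeared.) As completed in \cite{JMRSV}, it uses Bzd\k{e}ga's bounds and the values of $M(p)$ for $p\le7$. It normalizes $q$ and $r$ by means of theorems of Dirichlet, Kaplan \cite{Kap}, and Bachman and Moree \cite{BM}. More than a dozen lemmas then lead to three cases, one of which needs four further claims.

We borrow several ideas from Zhao and Zhang. They single out ``special'' pairs of terms at distance $\beta$ and work with the last such pair. They observe that a step of length $\beta$ can take only two forms, and they draw contradictions from additive relations among four terms. Moreover, under the hypothesis $A(pqr)>2p/3$, their count in one of the three cases amounts to $2A(pqr)\le p+\alpha+1$.

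The simplification has three sources. First, we write a coefficient in coordinates in which the normalization is a mere change of variables. Second, we look only at the first half of the coefficients, which suffices since $\Phi_{pqr}$ is self-reciprocal. The four-term relation is then ruled out by a size estimate. Third, we translate the last special pair only by short distances. Each such translate exhibits a loss against the bound $p-\beta$ (Lemma \ref{key}), and a single count of these losses replaces the three cases.

\section{Preliminaries}
Since $a_n(k)=a_n(\varphi(n)-k)$ for $n>1$, we fix an integer $k$ with $0\le k\le\varphi(pqr)/2$. Put $t=k/(qr)$, so that
\begin{equation}\label{half}
0\le t<p/2.
\end{equation}
Congruences with no stated modulus are modulo $p$. We use them for real numbers, and coordinatewise for vectors. For real $y$, let $\res{y}$ be the number in $[0,p)$ congruent to $y$. We write $I_p=\{0,\dots,p-1\}$, and $[\mathcal C]$ is $1$ or $0$ according as the condition $\mathcal C$ holds or fails.

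\begin{definition}
For real $y$ and $z$, put $T(y,z)=[\res y+\res z\le t]$ and
\[
G(y,z)=T(y,z)-T(y-\alpha,z)-T(y,z-\beta)+T(y-\alpha,z-\beta).
\]
\end{definition}

The next lemma is a formula of Bloom \cite{Bloom}, in a rescaled form of the coordinates used by Bachman \cite{B2} and Bzd\k{e}ga \cite{Bz}. We include the proof.

\begin{lemma}\label{formula}
There are points $P_v=(y_v,z_v)\in[0,p)^2$ and integers $m_v\in I_p$, indexed by $v\in I_p$, such that
\[
a_{pqr}(k)=\pm\sum_{v\in I_p}G(P_v)
\]
and, for fixed $c\in\{qr,-qr\}$ and $U,V\in\mathbb R^2$,
\begin{equation}\label{structure}
y_v+z_v\equiv t-v,\qquad m_v\equiv m_0+cv,\qquad P_v\equiv U+m_vV.
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi(N)$ count the representations $N=iqr+jpr+lpq$ with integers $i,j,l\ge0$. Expanding
\[
\Phi_{pqr}(x)=\frac{(1-x^{pqr})(1-x^r)(1-x^q)(1+x+\dots+x^{p-1})}{(1-x^{qr})(1-x^{pr})(1-x^{pq})}
\]
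as a power series gives
\begin{equation}\label{bloom}
a_{pqr}(k)=\sum_{m\in I_p}\ \sum_{\varepsilon,\eta\in\{0,1\}}(-1)^{\varepsilon+\eta}\chi(k-m-\varepsilon r-\eta q).
\end{equation}
Let $u$ be an inverse of $qr$ modulo $p$, and $u'$ an inverse of $pr$ modulo $q$. Define affine functions of $m$ by
\[
X=(k-m)u,\qquad Y=(k-m)u'p/q,\qquad Z=t-X-Y.
\]
We claim that $N=k-m-\varepsilon r-\eta q$ satisfies
\begin{equation}\label{chiT}
\chi(N)=T(Y+\varepsilon q_p^*,\,Z+\eta r_p^*).
\end{equation}

Let $0\le i<p$ and $0\le j<q$ be the integers with $iqr+jpr\equiv N\pmod{pq}$. As $N<pqr$, we have $\chi(N)=[iqr+jpr\le N]$. The two sides of this inequality differ by a multiple of $pq$, so we may add $m+\eta q\in[0,pq)$ to the right side. Dividing by $qr$, we get
\[
\chi(N)=[\,i+(jp+\varepsilon)/q\le t\,].
\]
The integers $jp+\varepsilon\in[0,pq)$ and $(k-m)u'p+\varepsilon qq_p^*$ agree modulo $p$ and modulo $q$. Hence $(jp+\varepsilon)/q=\res{Y+\varepsilon q_p^*}$. Also $i\equiv X-\varepsilon q_p^*-\eta r_p^*$. Thus the three numbers
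\[
i,\qquad\res{Y+\varepsilon q_p^*},\qquad\res{Z+\eta r_p^*}
\]
lie in $[0,p)$ and have sum congruent to $t$. Any given two of them therefore have sum at most $t$ if and only if all three have sum exactly $t$. Applying this to the first two and to the last two proves \eqref{chiT}.

Insert \eqref{chiT} into \eqref{bloom}. Since $T$ is symmetric, we may interchange $Y$ and $Z$ if necessary, so that $Y$ is shifted by $\pm\alpha$ and $Z$ by $\pm\beta$ modulo $p$. If the first shift is $+\alpha$, rename $Y+\alpha$ as $Y$. This turns the shift into $-\alpha$ and changes the sign of the sum. After doing the same for $Z$, we have $a_{pqr}(k)=\pm\sum_{m}G(Y,Z)$. Here $(Y,Z)$ is still affine in $m$, and $t-Y-Z$ differs from $X$ by a constant integer. So $v=\res{t-Y-Z}$ runs through $I_p$ as $m$ does, and $m+qrv$ is constant modulo $p$. Take $m_v=m$ and $P_v=(\res Y,\res Z)$.
\end{proof}

Replacing every $m_v$ by $p-1-m_v$ preserves \eqref{structure}, with new $c$, $U$ and $V$. We call this \emph{reversal}. It changes the sign of all differences $m_v-m_{v'}$.

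\begin{lemma}\label{steps}
Let $0<h<p$ be an integer and put $d=\res{ch}$. For $h\le v<p$, one of the following holds:
\begin{enumerate}
\item[\rm(a)] $m_v-m_{v-h}=d$, and then $m_v\ge d$ and $m_{v-h}<p-d$;
\item[\rm(b)] $m_v-m_{v-h}=d-p$, and then $m_v<d$.
\end{enumerate}
Indices $v$ satisfying the same alternative have congruent vectors $P_v-P_{v-h}$. Reversal interchanges the two alternatives.
\end{lemma}

\begin{proof}
This is immediate from \eqref{structure}, as $0<d<p$ and $m_v,m_{v-h}\in I_p$.
\end{proof}

\begin{lemma}\label{values}
For $(y,z)\in[0,p)^2$ and $s=y+z$ we have
\[
G(y,z)=\begin{cases}
{[y<\alpha]}\,[z<\beta]&\text{if }s\le t;\\
{[y<\alpha]}\,[z<\beta]-1&\text{if }t<s\le t+\alpha;\\
-[y<\alpha]\,[z\ge\beta]&\text{if }t+\alpha<s\le t+\beta;\\
{[y\ge\alpha]}\,[z\ge\beta]&\text{if }t+\beta<s\le t+\alpha+\beta;\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
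If $y<\alpha$, then $\res{y-\alpha}\ge p-\alpha>t$ by \eqref{half}. The same holds for $z$ and $\beta$. Hence
\begin{align*}
G(y,z)={}&[s\le t]-[y\ge\alpha][s\le t+\alpha]-[z\ge\beta][s\le t+\beta]\\
&+[y\ge\alpha][z\ge\beta][s\le t+\alpha+\beta].\qedhere
\end{align*}
\end{proof}

\section{Proof of the Corrected Beiter Conjecture}
Put $s_v=y_v+z_v$ and $\Sigma=\sum_{v\in I_p}G(P_v)$. We have to bound $|\Sigma|$.

\begin{definition}
An integer $v\in I_p$ is called
\begin{itemize}
\item \emph{near} if $y_v<\alpha$, $z_v<\beta$ and $s_v\le t$;
\item \emph{far} if $y_v\ge\alpha$, $z_v\ge\beta$ and $t+\beta<s_v\le t+\alpha+\beta$;
\item \emph{special} if $v\ge\beta$ and both $v$ and $v-\beta$ are near;
\item a \emph{defect} if $G(P_v)=-1$, or if $G(P_v)=0$ and $v<p-\beta$.
\end{itemize}
We let $D$ be the number of defects, and put $e=p-\alpha-2\beta$.
\end{definition}

By Lemma \ref{values}, $G(P_v)=1$ exactly when $v$ is near or far. Since $s_v\equiv t-v$, we have
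\begin{align}
v\text{ near}\quad&\Longrightarrow\quad s_v=t-v\ \text{ and }\ t-\alpha-\beta<v\le t;\label{near}\\
v\text{ far}\quad&\Longrightarrow\quad s_v=p+t-v\ \text{ and }\ p-\alpha-\beta\le v<p-\beta.\label{far}
\end{align}
In both cases $v<p-\beta$. If $G(P_v)=-1$, then $t<s_v\le t+\beta$, and so $v\ge p-\beta$. It follows that
\begin{equation}\label{sum}
-\beta\le\Sigma=p-\beta-D.
\end{equation}
Our task is thus to find defects. The second line in Lemma \ref{values} gives the criterion
\begin{equation}\label{crit}
t<s_v\le t+\alpha\ \text{ and }\ s_v\ge\alpha+\beta\quad\Longrightarrow\quad v\text{ is a defect}.
\end{equation}

\begin{lemma}\label{key}
Let $v_1<v_2$ be special, with $v_2-v_1\le e$. Let $v_0$ be the largest special integer, and put $w=v_0+v_2-v_1$. Then one of $w-\beta$, $w$ and $w+\beta$ is a defect.
\end{lemma}

\begin{proof}
Special integers lie in $[\beta,t]$. So $\beta<w\le2t-\beta<p-\beta$, and all three numbers are in $I_p$. Suppose that neither $w-\beta$ nor $w$ is a defect, so that each is near or far. As $w-\beta<p-2\beta$, it follows from \eqref{far} that $w-\beta$ is near. As $w>v_0$ is not special, $w$ is far.

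If $v$ is special, the coordinates of $P_v-P_{v-\beta}$ exceed $-\alpha$ and $-\beta$ respectively, and their sum is $-\beta$. Hence
\begin{equation}\label{down}
P_v-P_{v-\beta}\in(-\alpha,0)\times(-\beta,0)\qquad(v\text{ special}).
\end{equation}
The coordinates of $P_w-P_{w-\beta}$ are positive with sum $p-\beta$, so this vector is congruent to none of those in \eqref{down}. Apply Lemma \ref{steps} with $h=\beta$. After a reversal if necessary, $w$ satisfies (a) and every special integer satisfies (b). In particular,
\[
m_{v_0},\ m_{v_1},\ m_{v_2}<d\le m_w.
\]
Therefore $E=m_w+m_{v_1}-m_{v_0}-m_{v_2}$ exceeds $-p$. It is a multiple of $p$ by \eqref{structure}, because $w+v_1=v_0+v_2$.

Suppose that $E=0$. Then both coordinates of $P_w+P_{v_1}-P_{v_0}-P_{v_2}$ are multiples of $p$, by \eqref{structure}. Their sum is $p$ by \eqref{near} and \eqref{far}, so one of them is at least $p$. But each coordinate of $P_w$ is at most $s_w-\alpha\le t+\beta$, and each coordinate of $P_{v_1}$ is at most $s_{v_1}\le t-\beta$. Thus $p\le2t$, contrary to \eqref{half}.

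So $E\ge p$, which gives $m_w\ge p-m_{v_1}>p-d$. Hence $w+\beta$ satisfies (b), and
\[
P_{w+\beta}\equiv P_w+(P_{v_0}-P_{v_0-\beta}).
\]
As $w$ is far, \eqref{down} shows that the right side lies in $[0,p)^2$, so the congruence is an equality. Thus $s_{w+\beta}=s_w-\beta\in(t,t+\alpha]$. Moreover, by \eqref{far},
\[
s_{w+\beta}=p-\beta+(t-v_0)-(v_2-v_1)\ge p-\beta-e=\alpha+\beta.
\]
By \eqref{crit}, $w+\beta$ is a defect.
\end{proof}

\begin{lemma}\label{count}
We have $e\le2D+1$.
\end{lemma}

\begin{proof}
By \eqref{near}, any two near integers differ by less than $2\beta$. So each residue class modulo $\beta$ contains at most one special integer, and at most one near integer that is not special.

Let $S$ be the set of special integers less than $p-\alpha-\beta$. By \eqref{far}, every integer in $[0,p-\alpha-\beta)$ is near or a defect. Hence $p-\alpha-\beta\le|S|+\beta+D$, that is, $e\le|S|+D$.

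It remains to show that $|S|\le D+1$. We may assume that $S$ is nonempty, and we put $v_1=\min S$. Since $S\subseteq[\beta,\beta+e)$, Lemma \ref{key} applies to every other $v_2\in S$. It yields a defect congruent to $v_0+v_2-v_1$ modulo $\beta$. These $|S|-1$ defects lie in different classes modulo $\beta$, and so are distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By \eqref{sum} and Lemma \ref{count} we have $-p/2<\Sigma\le p-\beta$ and
\begin{equation}\label{twice}
2\Sigma\le2p-2\beta-e+1=p+\alpha+1.
\end{equation}
Both bounds in the theorem exceed $p/2$, so they hold for $|\Sigma|=|a_{pqr}(k)|$.
\end{proof}

One borderline case is left.

\begin{lemma}\label{border}
If $\alpha=\beta$ and $p=3\beta+1$, then $D>0$.
\end{lemma}

\begin{proof}
Suppose that $D=0$. Then every $v\le2\beta$ in $I_p$ is near or far. Since $t<p/2\le2\beta$, it follows from \eqref{near} and \eqref{far} that $0,\dots,\beta$ are near and $2\beta$ is far. In particular, $t\ge\beta$ and $s_{2\beta}=t+\beta+1$. By \eqref{structure}, $s_{2\beta+1}$ is $t+\beta$ or $t+\beta+p$, and \eqref{crit} excludes the first value.

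The coordinates of $P_{2\beta+1}-P_{2\beta}$ thus have sum $p-1$, and each is less than $p-\beta$. For $1\le v\le\beta$, the coordinates of $P_v-P_{v-1}$ have sum $-1$, and each exceeds $-\beta$. Hence
\[
-\beta<y_v-y_{v-1}<\beta-1<y_{2\beta+1}-y_{2\beta}<p-\beta,
\]
and the two vectors are incongruent. By Lemma \ref{steps} with $h=1$, the differences $m_v-m_{v-1}$ for $1\le v\le\beta$ have a common value $g$, and
\begin{equation}\label{gap}
m_{2\beta+1}-m_{2\beta}\ne g.
\end{equation}
After a reversal we may assume that $g>0$. From $\beta g=m_\beta-m_0\le3\beta$ we get $g\le3$.

Now $3\beta\equiv-1$ shows that $q$ and $r$ are each congruent to $\pm3$. So $g\equiv c\equiv\pm9$, which forces $p\le12$. As $p=3\beta+1$ is prime, we must have $p=7$, $\beta=2$ and $g=2$. Then $m_0=m_2-4\le2$, and $m_v\equiv m_0+2v$ gives $m_4=m_0+1$ and $m_5=m_0+3$. This contradicts \eqref{gap}.
\end{proof}

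\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $|\Sigma|>2p/3$. Then $\Sigma>0$ by \eqref{sum}. Since $\Sigma$ is an integer, \eqref{sum} and \eqref{twice} give
\[
2p+1\le3\Sigma\le2p+1-(\beta-\alpha)-D.
\]
Hence $\alpha=\beta$, $D=0$ and $3(p-\beta)=2p+1$. The last equation says that $p=3\beta+1$, so Lemma \ref{border} is contradicted.
\end{proof}

\section{Improvement of a bound for $M(p;q)$}
Following Gallot, Moree and Wilms \cite{GMW}, let $M(p;q)$ be the maximum of $A(pqr)$ over the primes $r>q$.

\begin{corollary}
Let $3\le p<q$ be primes and put $j=\min\{q_p^*,p-q_p^*\}$. Then
\[
M(p;q)\le\min\Big\{\frac{p+j+1}{2},\ p-j,\ \frac{2p}{3}\Big\}.
\]
\end{corollary}

\begin{proof}
For every $r$ we have $\alpha\le j\le\beta$. Apply Theorems \ref{main} and \ref{sharp}.
\end{proof}

In \cite[Theorem 4.3]{JMRSV} the first entry of this minimum is $(p-1)/2+j$, which is larger once $j\ge3$. The new entry can be sharp. For $(p,q,r)=(19,53,859)$ we have $\alpha=\beta=j=5$, so it gives $A(pqr)\le12$, whereas the bounds of Bachman and Bzd\k{e}ga give $14$. The true height is $12$ \cite[Table 1]{JMRSV}.

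\end{document}
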